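# A complete $L^2$ metric for hyperbolic monopoles, and gauge fixing at arbitrary mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franchetti and Harland constructed a finite, complex-valued $L^2$ form on the moduli space of $SU(2)$ hyperbolic monopoles of half-integer mass. We extend their gauge-fixing theorem to every mass. We then show that an explicit boundary term and a change of normalisation make the form real and positive definite. For half-integer mass the result is a complete, isometry-invariant Riemannian metric, Hermitian for a 2-sphere of integrable complex structures. Some correction is necessary: the original form is non-real in every charge $n\ge2$, and it can be negative on a real tangent vector.

## 1. Introduction

Let $(A,\Phi)$ solve $d^A\Phi=*F^A$ on hyperbolic space $H^3$ of curvature $-1$, with mass $p$ and charge $n$. On $\mathfrak{sl}(2,\mathbb C)$ put $\langle\xi,\eta\rangle=-\frac12\operatorname{Tr}\xi\eta$ and $\bar\xi=-\xi^\dagger$. Tangent vectors to the moduli space are represented by solutions $b=(a,\phi)$ of
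$$*d^Aa=d^A\phi+[a,\Phi],\tag{1}$$
modulo pairs $D\chi=(d^A\chi,[\Phi,\chi])$. The integral $\int_{H^3}\langle b,b\rangle$ diverges in Coulomb gauge [B]. Figueroa-O'Farrill and Gharamti [FG] introduced the gauge condition
$$\mathcal Gb:=*d^A{*a}+[\Phi,\phi]-2i\phi=0.\tag{2}$$
The opposite sign of $2i$ gives the complex conjugate theory.

### Previous results

For $2p\in\mathbb N$, Franchetti and Harland [FH1] proved that every tangent vector to the framed moduli space has a unique representative satisfying (2). Its $L^2$ integral is finite and defines a complex bilinear form $g$. They also decomposed the complexified tangent space as $E\otimes K$ and defined a 2-sphere of almost complex structures. They left other masses, reality, positivity and integrability open in general.

In [FH2] they computed $g$ for $n=2$, $p=\frac12$. There it is nondegenerate and not real, and it is positive definite on the inversion-symmetric locus. Integrability is again posed as a problem.

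Other known structures include the Braam–Austin boundary metric [BA], Nash's Kähler metrics, which depend on a point at infinity [N], and the twistorial pluricomplex structures of [N, BS].

### Definitions

Fix an origin $o$ and write the metric as $dr^2+\rho^2g_{S^2}$, with $\rho=\sinh r$. Tangential tensors are measured in the unit sphere metric. The symbol $\oint$ means integration against its area form $d\Omega$.

A *monopole* is a smooth solution whose restrictions to the spheres $r=\text{const}$, in radial gauge, converge in $C^\infty(S^2)$ to $(A_\infty,p\hat\Phi)$, where $p>0$, $|\hat\Phi|=1$ and $d^{A_\infty}\hat\Phi=0$. Then $F^{A_\infty}=B\hat\Phi\,d\Omega$ with $\oint B=2\pi n$. We assume $n\ge1$. This is a precise form of the boundary conditions listed in [FH1, §2.1].

A field is *small* if, for some $\epsilon>0$, it and each of its radial and angular derivatives is $O(e^{-\epsilon r})$. Write $u\approx v$ if $u-v$ is small.

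* A *deformation* is a smooth solution of (1) with $a_r\approx0$, $\phi\approx0$ and $a|_{TS^2}\approx\alpha\hat\Phi$, for a 1-form $\alpha$ on $S^2$.
* A *gauge parameter* is a smooth $\chi\approx c\hat\Phi$, for a function $c$ on $S^2$. It is *framed* if $\oint cB=0$. By Stokes' theorem this is the framing condition of [FH1].
* The tangent space $T$ consists of real deformations modulo $D\chi$ with $\chi$ real and framed.

By solving a Poisson equation on $S^2$, we may equally describe $T$ as the real deformations with $\alpha$ coclosed, modulo $D\chi$ with $\chi\approx0$. **Whenever we write $X=[b]$, the representative $b$ has $\alpha$ coclosed.**

Let $Z$ be the space of complex deformations satisfying (2) and $a_r-i\phi=O(e^{-2r})$. We will see that each element of $Z$ has a limit
$$s\hat\Phi=\lim_{r\to\infty}\rho^2(a_r-i\phi).$$
Let $K\cong\mathbb C^2$ be the space of Killing spinors with constant $-i/2$, with its symplectic form $\omega_K$.

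### New results

**Theorem 1.** *Let $p>0$ be arbitrary. For each $X=[b]\in T^{\mathbb C}$ there is a unique framed $\chi$ with $z=b+D\chi\in Z$. The integral $g(X,X)=\int_{H^3}\langle z,z\rangle$ converges absolutely. Moreover $T^{\mathbb C}\cong Z\cong E\otimes K$, where $E$ is a $2n$-dimensional space of Dirac eigenspinors. For $2p\in\mathbb N$, the space $T$ and the form $g$ are those of [FH1].*

**Theorem 2.** *Let $p>0$ be arbitrary. For each $X=[b]\in T^{\mathbb C}$ there is a unique $\chi\approx c_X\hat\Phi$ such that $z_X=b+D\chi\in Z$ and $\oint(c_X+s)=0$. Define*
$$\hat g(X,X)=\int_{H^3}\langle z_X,z_X\rangle-\oint(2sc_X+c_X^2).$$

1. *On $T$, the form $\hat g$ is real and positive definite, and $\hat g(X,X)\ge4\pi\max|c_X|^2$.*
2. *It is independent of $o$, and hence invariant under $PSL(2,\mathbb C)$.*
3. *It equals $\frac12\hat\omega\otimes\omega_K$ for a symplectic form $\hat\omega$ on $E$.*
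4. *For each nonzero $\psi\in K$, the space $\{X:z_X\in E\otimes\psi\}$ is the $(0,1)$-space of a $\hat g$-orthogonal complex structure $\hat J_\psi$.*

**Theorem 3.** *Let $2p\in\mathbb N$. Then $\hat g$ is a complete Riemannian metric on the framed moduli space, and every $\hat J_\psi$ is integrable. The almost complex structures of [FH1] are also integrable.*

**Theorem 4.** *The form $g$ is not real at any axially symmetric monopole of charge $n\ge2$. At the axially symmetric monopole with $n=3$, $p=\frac12$, there is a real tangent vector with $g(X,X)=2\pi(12-5\pi)<0$.*

When $2p\in\mathbb N$, axially symmetric monopoles exist in every charge. They correspond to the rational maps $w^{-n}$ [A].

For $2p\notin\mathbb N$ our results concern the tangent space at a given monopole; we do not construct the moduli manifold. We also do not decide whether $g$ is always nondegenerate, or compare $\hat\omega$ with Nash's twistorial form.

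The main idea is that (2) expresses orthogonality to gauge orbits for a positive Hermitian form. A model is Hitchin's comparison of two gauge conditions for instantons on compact generalized Kähler 4-manifolds [H], where no boundary terms arise.

## 2. The equations in polar coordinates

### Asymptotics

Put $M=-i\operatorname{ad}\Phi$. Its limit $M_\infty$ is Hermitian, with eigenvalues $0,\pm2p$ and eigenbundles $\mathfrak g_0,\mathfrak g_\pm$. The curvature of $\mathfrak g_+$ is $2iB\,d\Omega$, so $\deg\mathfrak g_+=-2n$.

Let $\star$ be the Hodge star of $S^2$. In radial gauge the Bogomolny equation reads
$$\rho^2\partial_r\Phi=\star F^A|_{TS^2},\qquad \star\partial_rA=d^A\Phi|_{TS^2}.$$
The first equation gives $\Phi-p\hat\Phi=O(e^{-2r})$. The second shows that $W=A-A_\infty$ satisfies $\star\partial_rW-p[W,\hat\Phi]=O(e^{-2r})$. Both estimates hold with all angular derivatives. This linear system has exponents $0,\pm2p$, and $W\to0$, so $W$ decays exponentially. The equations also control radial derivatives. Hence
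$$A\approx A_\infty,\qquad\rho^2\partial_r\Phi\approx B\hat\Phi,\qquad M-M_\infty=O(e^{-2r})\text{ with all derivatives}.$$

We use three elementary facts about radial ODEs.

* If $h$ is small, then $(\partial_r+M)u=h$ has a small solution.
* The small solutions of $(\partial_r+M)u=0$ are the sections of a line bundle $\mathcal F\cong\mathfrak g_+$ on $S^2$.
* If $(\partial_r-M_\infty)u\approx0$, then $u\approx e^{2pr}u_++u_0\hat\Phi$ with $u_+\in\Gamma(\mathfrak g_+)$.

To prove them, integrate the component with a decaying homogeneous solution outwards from a large radius, and the other components inwards from infinity. The term $M-M_\infty$ is absorbed by iteration.

Our spaces do not depend on $o$. Indeed $e^{-r}$ is a boundary defining function on the closed ball, and radial and angular derivatives generate the vector fields tangent to its boundary. The radial directions from two origins make an angle $O(e^{-r})$. The tangential part of $a$ has hyperbolic norm $O(e^{-r})$. So the condition $a_r-i\phi=O(e^{-2r})$ is also independent of $o$.

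### The linear equations

In an oriented orthonormal frame $e_2,e_3$ of $S^2$, set
$$\sigma=a_r-i\phi,\quad\tau=a_r+i\phi,\quad a'=a_2-ia_3,\quad a''=a_2+ia_3.$$
Put $\partial=\nabla_2-i\nabla_3$ and $\bar\partial=\nabla_2+i\nabla_3$, where $\nabla$ couples $A$ to the Levi-Civita connection of $S^2$. Thus $\partial a''=\operatorname{div}a+i\operatorname{curl}a$ and $\bar\partial a'=\operatorname{div}a-i\operatorname{curl}a$ on each sphere.

Equation (1) becomes
$$(\partial_r+M)a''=\bar\partial\sigma,\qquad(\partial_r-M)a'=\partial\tau,\tag{3}$$
$$\rho^2(\partial_r\phi-iMa_r)=\operatorname{curl}a.\tag{4}$$
Also $\rho^2\mathcal Gb=\partial_r(\rho^2a_r)+\operatorname{div}a+i\rho^2(M-2)\phi$. Put $k=\coth r-1=e^{-r}/\rho$. Using (4),
$$\mathcal Gb=(\partial_r+2-M)\sigma+k(\sigma+\tau)+\rho^{-2}\partial a''.\tag{5}$$

**Lemma 5.** *A deformation with $\mathcal Gb=0$ satisfies*
$$e^{2r}\sigma\approx e^{2pr}s_++4(s-r\,\partial\alpha'')\hat\Phi$$
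*for a function $s$ and a section $s_+$ of $\mathfrak g_+$. It lies in $Z$ if and only if $e^{2r}\sigma$ is bounded along each of a dense set of rays. In that case $\alpha''=0$ and $\rho^2\sigma\approx s\hat\Phi$.*

*Proof.* By (5), $(\partial_r-M_\infty)(e^{2r}\sigma)\approx-4\,\partial\alpha''\hat\Phi$. This gives the expansion. Boundedness on a dense set of rays is equivalent to $s_+=0$ and $\partial\alpha''=0$. The latter forces $\alpha''=0$, because $S^2$ has no harmonic 1-forms. ∎

For $z\in Z$, the density $\rho^2\langle z,z\rangle=\rho^2\langle\sigma,\tau\rangle+\langle a'',a'\rangle$ is therefore small. So $\int_{H^3}\langle z,z\rangle$ converges absolutely.

An important element of $Z$ is $V=D\Phi$. It has $\alpha=0$ and $s=B$.

### A positive form

Let $f=(\sinh r\cosh r-r)/\rho^2$. Then
$$(\rho^2f)'=2\rho^2,\qquad0\le f<1,\qquad\rho^2(1-f)\le r.$$
Define a non-symmetric bilinear density
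$$N(b,\tilde b)=\tfrac{1+f}2\big(\rho^2\langle\sigma,\tilde\tau\rangle+\langle a'',\tilde a'\rangle\big)+\tfrac{1-f}2\big(\rho^2\langle\tau,\tilde\sigma\rangle+\langle a',\tilde a''\rangle\big).$$
Write $\iint$ for integration against $dr\,d\Omega$. We have $N(b,b)=\rho^2\langle b,b\rangle$, whereas
$$\mathcal N(b):=\iint N(b,\bar b)=\iint\tfrac{1+f}2\big(\rho^2|\sigma|^2+|a''|^2\big)+\tfrac{1-f}2\big(\rho^2|\tau|^2+|a'|^2\big).$$
Thus $\mathcal N$ is positive definite. On compact sets it is equivalent to the squared $L^2$ norm.

**Lemma 6.** *If $b$ solves (1) and $\eta$ is smooth, then*
$$\iint_{r\le R}N(b,D\eta)=\oint_{r=R}\rho^2\langle\sigma+i(1-f)\phi,\eta\rangle-\int_{r\le R}\langle\mathcal Gb,\eta\rangle.\tag{6}$$
*In particular, for $z\in Z$ and $\eta\approx c\hat\Phi$,*
$$\iint N(z,D\eta)=\oint sc.\tag{7}$$

*Proof.* The components $\sigma,\tau,a',a''$ of $D\eta$ are $(\partial_r+M)\eta$, $(\partial_r-M)\eta$, $\partial\eta$, $\bar\partial\eta$. The operator $M$ is skew for $\langle\,,\rangle$. Integration by parts gives the stated boundary term, minus the pairing of $\eta$ with
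$$\partial_r\big(\rho^2(a_r-if\phi)\big)+\rho^2M(i\phi-fa_r)+\operatorname{div}a+if\operatorname{curl}a.$$
By (4) and $(\rho^2f)'=2\rho^2$, this expression equals $\rho^2\mathcal Gb$. ∎

## 3. Gauge fixing

**Proposition 7.** *For every deformation $b$ there is a gauge parameter $\chi$ with $b+D\chi\in Z$. It is unique up to adding a constant multiple of $\Phi$.*

*Proof. Uniqueness.* Suppose $D\chi\in Z$. Lemma 5 gives $\bar\partial c=0$, so $c$ is constant. After subtracting $c\Phi/p$ we have $\chi\approx0$. Then (7) with $\eta=\bar\chi$ gives $\mathcal N(D\chi)=0$. So $\chi$ is parallel and tends to zero, and hence vanishes.

*Step 1: preparation.* Fix a radial cutoff $\vartheta$, equal to $0$ for $r\le1$ and $1$ for $r\ge2$. A small gauge parameter makes $a_r=0$ for large $r$, and then (4) gives $\phi=O(e^{-2r})$. Next add $D(\vartheta c\hat\Phi)$, where $\bar\partial c=-\alpha''$.

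We may thus assume that $a''\approx0$ and that $\sigma=O(e^{-2r})$ with all derivatives. Then $b$ and all its angular derivatives on $r\ge1$ have finite $\mathcal N$.

*Step 2: minimisation.* Let $\mathcal H$ be the Hilbert space of all $\chi\in H^1_{\rm loc}$ with
$$\|\chi\|_{\mathcal H}^2=\mathcal N(D\chi)+\|e^{-r}\chi\|^2_{L^2(H^3)}<\infty.$$
On $r\ge1$, this norm controls both $\chi$ and $e^r(\partial_r+M_\infty)\chi$ in $L^2(dr\,d\Omega)$. Integrate the $\mathfrak g_+$ component outwards from $r=1$. Integrate the other two inwards from infinity, noting that their homogeneous solutions are not square integrable. Cauchy–Schwarz gives
$$\|\chi(r,\cdot)\|_{L^2(S^2)}\le C_\epsilon e^{-\epsilon r}\|\chi\|_{\mathcal H}\qquad(r\ge1,\ 0<\epsilon<\min(1,2p)).\tag{8}$$

By (8) and Rellich's theorem, $\chi\mapsto e^{-r}\chi$ is compact from $\mathcal H$ to $L^2$. Since $D$ is injective on $\mathcal H$, it follows that $\mathcal N(D\chi)^{1/2}$ is an equivalent norm. So $\mathcal N(b+D\chi)$ has a unique minimiser $\chi\in\mathcal H$, and $z=b+D\chi$ satisfies
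$$\iint N(z,D\bar\eta)=0\qquad\text{for all }\eta\in\mathcal H.\tag{9}$$
Taking $\eta$ compactly supported gives the elliptic equation $\mathcal GD\chi=-\mathcal Gb$. Hence $\chi$ is smooth.

*Step 3: $\chi$ is small.* Identify $\mathfrak g_0,\mathfrak g_\pm$ with homogeneous Hermitian line bundles on $S^2$. Then $SU(2)$ acts on fields over $r\ge1$, preserving $\mathcal N$ and $M_\infty$.

Write $D=D_0+\mathcal R$, where $D_0$ uses $M_\infty$ and the invariant connections. The multiplication operator $\mathcal R$ has $\sigma$ and $\tau$ components $O(e^{-2r})$, and tangential components $O(1)$. Hence $\mathcal N(\mathcal R\eta)\le C\|e^{-r}\eta\|^2_{L^2}$. The same holds for every angular derivative of $\mathcal R$.

Let $\mathcal H_1\subset\mathcal H$ consist of the elements vanishing for $r\le1$. By these bounds, $SU(2)$ acts boundedly on $\mathcal H_1$, and $D_\gamma=\gamma D\gamma^{-1}$ depends smoothly on $\gamma\in SU(2)$ in operator norm.

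Put $b_1=b+D((1-\vartheta)\chi)$, restricted to $r\ge1$. Then $\gamma b_1$ depends smoothly on $\gamma$ in the $\mathcal N$-norm. Moreover $\gamma(\vartheta\chi)$ is the unique minimiser on $\mathcal H_1$ of the coercive quadratic functional $\eta\mapsto\mathcal N(\gamma b_1+D_\gamma\eta)$. So it too depends smoothly on $\gamma$. This means that all angular derivatives of $\vartheta\chi$ lie in $\mathcal H$.

By (8) and Sobolev embedding on $S^2$, these derivatives are all uniformly $O(e^{-\epsilon r})$. The equation $\mathcal GD\chi=-\mathcal Gb$ gives an exponential bound on $(\partial_r^2+2\coth r\,\partial_r)\chi$ and its angular derivatives. Interpolation on unit intervals then bounds $\partial_r\chi$. Differentiating the equation bounds the higher radial derivatives. Thus $\chi\approx0$.

*Step 4: the boundary condition.* Now $z$ is a deformation with $\mathcal Gz=0$ and $\alpha''=0$. Take $s_+$ from Lemma 5 and put $\eta=\vartheta e^{-2pr}s_+$. Then $\eta\in\mathcal H$, because $(\partial_r+M_\infty)\eta=0$ for $r\ge2$ and $\rho^2(1-f)\le r$. Equations (6) and (9) give $\oint|s_+|^2=0$. Hence $z\in Z$. ∎

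Adding $t\Phi$ to $\chi$ changes $\oint cB$ by $2\pi np\,t$. It changes $\oint(c+s)$ by $2\pi(2p+n)t$. So each of the normalisations in Theorems 1 and 2 determines $\chi$ uniquely.

Conversely, let $z\in Z$ and $\chi\approx c\hat\Phi$. The boundary value of $z-D\chi$ has divergence $\frac12\bar\partial(\alpha'-2\partial c)$. It is therefore coclosed exactly when
$$2\partial c=\alpha'.\tag{10}$$
This equation is solvable on $S^2$, uniquely up to a constant, and either normalisation fixes the constant. So both normalisations give isomorphisms $T^{\mathbb C}\cong Z$.

## 4. Spinors and the dimension of $T$

Clifford multiplication identifies $b=(a,\phi)$ with the endomorphism $\phi+a\cdot$ of the spinor bundle. Write $(\,,)$ for the skew pairing of spinors, and $\psi^*=(\psi,\cdot)$. Let $\mathcal D=-D^A+\operatorname{ad}\Phi-\frac i2$, where $D^A$ is the Dirac operator. We use the following local identity from [FH1, §4.1], which does not involve the mass.

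> **(★)** If $\psi\in K$ and $b=\nu\otimes\psi^*$, then $(\mathcal D\nu)\otimes\psi^*$ has 1-form part $*d^Aa+[\Phi,a]-d^A\phi$ and scalar part $\mathcal Gb$.

If $\psi,\tilde\psi\in K$ and $(\psi,\tilde\psi)=1$, every $b$ decomposes as
$$b=(b\tilde\psi)\otimes\psi^*-(b\psi)\otimes\tilde\psi^*.\tag{11}$$

Split the spinor bundle into the $\pm i$ eigenbundles $\Sigma_1,\Sigma_2$ of $\partial_r\cdot$. These are pulled back from $S^2$, with $\Sigma_1\cong\mathcal O(-1)$. In this splitting
$$b=i\begin{pmatrix}\sigma&a'/\rho\\a''/\rho&-\tau\end{pmatrix}.$$
The Killing spinors are $\psi=(e^{r/2}\psi_1,e^{-r/2}\psi_2)$, where $\psi_1,\psi_2$ are independent of $r$ and
$$\partial\psi_1=0,\quad\bar\partial\psi_1=\psi_2,\quad\partial\psi_2=-\psi_1,\quad\bar\partial\psi_2=0.\tag{12}$$

Write $\nu=i\rho^{-1}(e^{-r/2}U,e^{r/2}Y)$. Then $\nu\otimes\psi^*$ has components
$$a'=U\psi_1,\quad\sigma=-kU\psi_2,\quad a''=-Y\psi_2,\quad\tau=-(k+2)Y\psi_1.\tag{13}$$
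Substituting into (3) and using (★), we find that $\mathcal D\nu=0$ reads
$$(\partial_r+M)Y=k\bar\partial U,\qquad(\partial_r-M)U=-(k+2)\partial Y.\tag{14}$$

Define $E$ to be the space of smooth solutions of $\mathcal D\nu=0$ with $Y\approx0$ and $U\approx u\hat\Phi$ for some $u\in\Gamma(\Sigma_1)$. By (13), $E\otimes K$ maps into $Z$. Conversely, for $z\in Z$ the spinor $z\psi$ has
$$U=\rho e^r\sigma\psi_1+a'\psi_2,\qquad Y=a''\psi_1-\rho e^{-r}\tau\psi_2.\tag{15}$$
It lies in $E$ by (★), (11) and Lemma 5. Hence $Z\cong E\otimes K$.

**Proposition 8.** *There is an isomorphism $E\cong H^1(S^2,\mathcal F\otimes\Sigma_1)$, equivariant under symmetries of the monopole that fix $o$. In particular $\dim E=2n$.*

*Proof.* We use the scattering construction of [A]. Applying (3) to $D\eta$ shows that $\partial_r+M$ commutes with $\bar\partial$. Transport by $\partial_r+M$ therefore conjugates $\bar\partial$ on each sphere to the untwisted operator at $r=0$. Since $\mathcal O(-1)$ has no cohomology, $\bar\partial$ is invertible on sections of $\Sigma_1\otimes\mathfrak{sl}_2$, uniformly for bounded $r$.

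Solutions of $(\partial_r+M)y_0=0$ in $\Sigma_1\otimes\mathfrak{sl}_2$ are the smooth sections of $\mathcal O(-1)^3$. The small ones form the subbundle $\mathcal F\otimes\Sigma_1\cong\mathcal O(-2n-1)$. It is holomorphic because $\bar\partial$ preserves smallness. Put
$$\mathcal W=\{\text{solutions }y_0\text{ with }\bar\partial y_0\approx0\}/\{\text{small solutions}\}.$$
This is $H^0$ of the quotient bundle. The long exact sequence gives $\mathcal W\cong H^1(\mathcal F\otimes\Sigma_1)$, of dimension $2n$.

The first equation in (14) holds exactly when
$$kU=(\partial_r+M)y,\qquad Y=\bar\partial y$$
for some $y$, which is then unique. The second is the Euler–Lagrange equation of
$$\mathcal Q(y)=\iint k|U|^2+(k+2)|Y|^2.$$
For $\nu\in E$ the field $kU$ is small, so $y\approx y_0$ for some solution $y_0$. This defines a map $E\to\mathcal W$.

*Injectivity.* If $[y_0]=0$, then $y$ is small. Also $U,y=O(r)$ at the origin. Integration by parts gives $\mathcal Q(y)=\big[\oint\langle U,\bar y\rangle\big]_0^\infty=0$, so $\nu=0$.

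*Surjectivity.* Given $y_0$, minimise $\mathcal Q(\vartheta y_0+y_1)$ over the Hilbert space of $y_1$ with $\mathcal Q(y_1)+\iint(k+2)|y_1|^2<\infty$. Since $k^{-1}\sim e^{2r}/2$, estimate (8) holds in this space. Together with the invertibility of $\bar\partial$ for bounded $r$, it shows that $\mathcal Q^{1/2}$ is an equivalent norm. So a minimiser exists. It is smooth for $r>0$ and gives a solution of (14).

On $r\ge1$, the operator $(\partial_r+M,\bar\partial)$ differs from an invariant one by coefficients with the same bounds as $\mathcal R$. Step 3 therefore applies and shows that $y_1$ is small. Hence $Y$ and $kU$ are small, and (14) gives $(\partial_r-M_\infty)U\approx0$. Thus $U\approx e^{2pr}u_++u\hat\Phi$. Testing against $\vartheta e^{-2pr}u_+$, as in Step 4, gives $u_+=0$.

Finally, $\mathcal Q<\infty$ implies that $\nu$ is square integrable near $o$. A cutoff at radius $\delta$ has gradient of $L^2$ norm $O(\delta^{1/2})$. So $\mathcal D\nu=0$ holds weakly across $o$, and $\nu$ is smooth there. Thus $\nu\in E$, and it maps to $[y_0]$. ∎

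**End of the proof of Theorem 1.** Only the comparison with [FH1] remains. Let $2p\in\mathbb N$. Smooth circle-invariant fields on $S^4$ restrict to fields on the closed ball that satisfy our boundary conditions. The eigenspinors of [FH1] are $O(e^{-3r/2})$, so by (13) the gauge-fixed representatives of [FH1] lie in $Z$. By our uniqueness statement, the tangent space of [FH1] injects into $T$. Both have dimension $4n$. So the spaces, the representatives and the forms agree. ∎

## 5. Proof of Theorem 2

From now on, identify $T^{\mathbb C}$ with $Z$ by $X\mapsto z_X$. The polarised boundary term in $\hat g$ is
$$\beta(X,\tilde X)=-\oint(s\tilde c+\tilde sc+c\tilde c).$$

**Positivity.** Let $X=[b]$, $z=z_X=b+D\chi$ and $c=c_X$. By (10), the boundary value of $b$ has components
$$\alpha_b'=\partial c,\qquad\alpha_b''=-\bar\partial c.\tag{16}$$
Hence $c_{\bar X}+\overline{c_X}$ is constant.

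Now let $b$ be real. Then $\bar z=z+D(\bar\chi-\chi)$, so (7) gives
$$\mathcal N(z)=\int_{H^3}\langle z,z\rangle+\oint s(\bar c-c).$$
Since $c+\bar c$ is constant and $\oint(c+s)=0$, we have $\oint s(c+\bar c)=-\oint(c^2+|c|^2)$. Substituting,
$$\boxed{\ \hat g(X,X)=\mathcal N(z_X)+\oint|c_X|^2\qquad(X\text{ real}).\ }\tag{17}$$
So $\hat g$ is real and positive definite.

**Factorisation.** The operator $\partial:\Gamma(\Sigma_2)\to\Gamma(\Sigma_1)$ is half of the Dirac operator of the round sphere, so it is invertible. For $\nu\in E$, define $Q$ by $2\partial Q=u$.

By (13), $\nu\otimes\psi^*$ has $\alpha'=2\partial(Q\psi_1)$ and $s=-\psi_2\,\partial Q$. By (12), $\oint s=-\oint Q\psi_1$. Therefore
$$c_{\nu\otimes\psi^*}=Q\psi_1.\tag{18}$$
Integrating the first term below by parts gives
$$\beta(\nu\otimes\psi^*,\tilde\nu\otimes\tilde\psi^*)=\oint\big(\tilde Q\,\partial Q\,\psi_2\tilde\psi_1+Q\,\partial\tilde Q\,\psi_1\tilde\psi_2-Q\tilde Q\psi_1\tilde\psi_1\big)=(\psi,\tilde\psi)\oint Q\,\partial\tilde Q.$$
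In the interior, $\langle\nu\otimes\psi^*,\tilde\nu\otimes\tilde\psi^*\rangle=\frac12(\nu,\tilde\nu)(\psi,\tilde\psi)$, where $(\nu,\tilde\nu)$ includes the Lie algebra pairing. Hence $\hat g=\frac12\hat\omega\otimes\omega_K$, with
$$\hat\omega(\nu,\tilde\nu)=\int_{H^3}(\nu,\tilde\nu)+2\oint Q\,\partial\tilde Q.$$
This form is skew, and it is nondegenerate because $\hat g$ is.

**Complex structures.** The space $E\otimes\psi^*$ is $\hat g$-null and has half the dimension of $T^{\mathbb C}$. It meets its conjugate trivially, since $\hat g(X,\bar X)>0$ for $X\ne0$. So it is the $(0,1)$-space of an orthogonal complex structure.

**Independence of the origin.** Fix $\psi,\tilde\psi\in K$ with $(\psi,\tilde\psi)=1$. By (12), $\bar w=\tilde\psi_1/\psi_1$ defines a holomorphic stereographic coordinate $w$. It is independent of $o$, because $\bar w$ is the boundary value of the coefficient of the orthogonal projection of $\tilde\psi$ onto $\psi$.

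Put $q_\nu=2c_{\nu\otimes\psi^*}$. By (10) and (18), $q_\nu$ is characterised by $(dq_\nu)^{1,0}=\alpha$ and $q_\nu(\infty)=0$. Moreover $2c_{\nu\otimes\tilde\psi^*}=\bar wq_\nu$. So the functions $c$, and with them the identification $T^{\mathbb C}\cong Z$, are independent of $o$.

Since $\psi_1^2\,\bar\partial\bar w=(\psi,\tilde\psi)=1$, the formula for $\beta$ becomes
$$\beta(\nu\otimes\psi^*,\tilde\nu\otimes\tilde\psi^*)=\int_{\mathbb C}q_\nu\,\partial_wq_{\tilde\nu}\,d^2w,\tag{19}$$
where $d^2w$ is Lebesgue measure. Also $\beta$ vanishes on $E\otimes\psi^*$ and on $E\otimes\tilde\psi^*$. So $\beta$ and $\hat g$ are independent of $o$.

**The uniform bound.** By (17), $\hat g(X,X)\ge\oint|c_X|^2$ for every choice of origin. As $o$ tends to $\zeta\in S^2$, the measure $d\Omega$ tends to $4\pi\delta_\zeta$. Hence $\hat g(X,X)\ge4\pi|c_X(\zeta)|^2$. ∎

## 6. Proof of Theorem 3

Let $2p\in\mathbb N$, so that monopoles are circle-invariant instantons on $S^4$. We work on the boundary-framed moduli space $M^b$ of [FH1, Appendix A], in which boundary connections differ by coclosed forms. It is a circle bundle over the unframed moduli space. As shown there, $M^b$ and the framed moduli space both cover $M^b/\mathbb Z_n$. Our structures are gauge invariant, so it suffices to treat $M^b$.

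By [FH1], $E$ is a smooth vector bundle whose fibres are spaces of rescaled harmonic spinors on $S^4$. Consider a local family $\mathbf A=(A,\Phi)$ and a smooth vector field $X$. Then $z_X=\partial_X\mathbf A+D\chi_X$ is smooth on $S^4$ and in the parameters. So is $\chi_X$, since $D^*D$ is invertible on $S^4$. In particular $\hat g$ and $\hat J_\psi$ are smooth.

**Integrability.** Let $X,\tilde X$ be complex vector fields with $z_X\psi=z_{\tilde X}\psi=0$. Put
$$z'=\partial_Xz_{\tilde X}-\partial_{\tilde X}z_X-[z_X,\chi_{\tilde X}]+[z_{\tilde X},\chi_X].$$
Then $z'\psi=0$. Direct differentiation gives
$$z'=\partial_{[X,\tilde X]}\mathbf A+D\chi',\qquad\chi'=\partial_X\chi_{\tilde X}-\partial_{\tilde X}\chi_X-[\chi_X,\chi_{\tilde X}].$$
So $z'$ is a deformation, and $\chi'$ has boundary function $c'=\partial_Xc_{\tilde X}-\partial_{\tilde X}c_X$.

By (11), $z'=\nu\otimes\psi^*$ for some $\nu$. By (★), $(\mathcal D\nu)\otimes\psi^*$ is the scalar $\mathcal Gz'$. It annihilates $\psi$, so $\mathcal Gz'=0$. By (15), $\sigma\psi_1=-ka'\psi_2$, so $e^{2r}\sigma$ is bounded along every ray on which $\psi_1\ne0$. Lemma 5 now gives $z'\in Z$, and hence $z'\in E\otimes\psi^*$.

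It remains to check the normalisation. By (10), $c'-c_{z'}$ is constant. By (18), both functions vanish at the zero of $\psi_1$. So $z'=z_{[X,\tilde X]}$, and $\hat J_\psi$ is integrable.

For the structures of [FH1], repeat the argument with the normalisation $\oint cB=0$. Only the last step changes. By (16),
$$\partial_XB=\operatorname{curl}\alpha_b=i\Delta c_X,\qquad\Delta=\partial\bar\partial.\tag{20}$$
Differentiating $\oint c_XB=\oint c_{\tilde X}B=0$ therefore gives
$$\oint c'B=-i\oint(c_{\tilde X}\Delta c_X-c_X\Delta c_{\tilde X})=0,$$
as required.

**Completeness.** We show that metric balls are relatively compact. Integrate (20) along paths and use Theorem 2(1). Every monopole in a ball of radius $R$ then has
$$B=B_0+\Delta\varphi,\qquad\max|\varphi|\le R,$$
where $B_0$ belongs to the centre of the ball.

Take a sequence in the ball, with instantons $\mathbb A_j$. We apply Uhlenbeck compactness and removal of singularities [DK, §4.4]. After gauge transformations, a subsequence converges smoothly away from a finite set $P$ to an instanton $\mathbb A$ on $S^4$. A positive amount of action is lost at each point of $P$. The action densities are circle invariant, so $P$ lies in the fixed sphere $S^2$.

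The Higgs fields are smooth on $S^4$ and satisfy $d^{\mathbb A_j}\Phi_j=-\partial_\theta\lrcorner F^{\mathbb A_j}$, where $\partial_\theta$ generates the circle. Also $|\Phi_j|\le p$ by the maximum principle. So a subsequence converges smoothly off $P$. The limit $\Phi$ satisfies the same equation, and therefore extends smoothly across $P$.

Let $B_*$ be the boundary field of $(\mathbb A,\Phi)$, and let $\varphi$ be a weak-$*$ limit of the $\varphi_j$. Then $\Delta\varphi=B_*-B_0$ on $S^2\setminus P$. The right side is smooth on $S^2$ and $\varphi$ is bounded, so the singularities are removable. Hence $\oint B_*=\oint B_0=2\pi n$.

The action of $\mathbb A$ is a fixed multiple of $\int_{H^3}|d^A\Phi|^2$, which equals $p\oint B_*$ by Stokes' theorem. So no action is lost, and $P$ is empty.

The pairs $(\mathbb A_j,\Phi_j)$ therefore converge smoothly on $S^4$, and so do the circle actions that they determine on the bundle. Averaging gives gauge transformations, tending to the identity, that conjugate these actions to the limiting one. So the subsequence converges in the unframed moduli space. The fibres of $M^b$ are compact, so a further subsequence converges in $M^b$. ∎

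## 7. Proof of Theorem 4

Put $o$ on the axis of symmetry, and choose $\psi,\tilde\psi$ so that the ends of the axis are $w=0,\infty$. Say that a vector has weight $m$ if it transforms like $w^m$ under rotations about the axis.

If $X$ has nonzero weight, then $\oint c_XB=0$ and $c_{\bar X}=-\overline{c_X}$. So on such vectors the two normalisations agree, and $g=\hat g-\beta$.

Put $t=|w|^2$, and define $x(t)$ and $y(t)$ by
$$2\pi x(t)=\int_{|w|^2<t}B\,d\Omega,\qquad y=n-x.$$
Consider
$$X_1=(V\psi)\otimes\psi^*,\qquad X_2=-(V\tilde\psi)\otimes\tilde\psi^*.$$
By (15), the spinor $V\psi$ has $u=2B\psi_1$. So (10) gives $2\partial_wc_{X_1}=x'$ and $2\partial_wc_{X_2}=-\bar w^2x'$. Using (18) to fix the constants,
$$2c_{X_1}=x/\bar w,\qquad2c_{X_2}=\bar wy.$$
Thus $X_1$ and $X_2$ have weights $1$ and $-1$.

By (11) and (7), $g(X_1,X_2)=-\frac12\int\langle V,V\rangle=-\pi np$. By (19), $\beta(X_1,X_2)=-\pi n^2/2$. So
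$$\hat g(X_1,X_2)=-\lambda,\qquad\lambda=\pi n(2p+n)/2.$$

By Proposition 8, every weight of $E$ has multiplicity one. Hence there are constants $\kappa,\kappa'$ and $\mu,\mu'\in E$ with
$$-\bar X_2=\kappa X_1+\mu\otimes\tilde\psi^*,\qquad-\bar X_1=\kappa'X_2+\mu'\otimes\psi^*.\tag{21}$$
Comparing the functions $c$ gives
$$q_\mu=\bar w^{-2}(ty-\kappa x),\qquad q_{\mu'}=\bar w(x/t-\kappa'y).$$
The function $q_\mu$ is continuous at $0$, and $\bar wq_{\mu'}$ is continuous at $\infty$. This forces
$$\kappa\,x'(0)=n=\kappa'\lim_{t\to\infty}ty.\tag{22}$$

By (21), $\hat g(X_1,\bar X_1)=\kappa'\lambda$ and $\hat g(X_2,\bar X_2)=\kappa\lambda$. Positivity and Cauchy–Schwarz give $\kappa,\kappa'>0$ and $\kappa\kappa'\ge1$. Equality holds only if $X_1$ and $\bar X_2$ are proportional.

Equality forces $n=1$. Indeed, up to sign and gauge, $X_1$ and $X_2$ are induced by the complex Killing fields $\psi\otimes\psi^*$ and $\tilde\psi\otimes\tilde\psi^*$ [FH1, §5]. The first field and the conjugate of the second are linearly independent. So proportionality gives a nonzero Killing field of weight one that preserves the monopole up to gauge.

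The symmetry algebra then has dimension at least three. It preserves the nonempty compact set $\{\Phi=0\}$, so it is $\mathfrak{so}(3)$. In radial gauge about its fixed point, $\hat\Phi:S^2\to S^2$ is equivariant, and so $n=1$.

Hence $\kappa\kappa'>1$ for $n\ge2$, and
$$I:=\frac12\int_0^\infty\Big(\kappa\frac{x^2}{t^2}-\frac{2xy}t+\kappa'y^2\Big)dt>0.$$

From (19) and (21),
$$\beta(\bar X_1,\bar X_2)=-\kappa\kappa'\frac{\pi n^2}2+\pi\int_0^\infty\Big(\frac xt-\kappa'y\Big)\,d(ty-\kappa x).$$
Integration by parts gives
$$\int\frac xt\,d(ty)=\int\frac{xy}t\,dt-\frac{n^2}2,\qquad\int\frac xt\,dx=\frac12\int\frac{x^2}{t^2}\,dt,$$
$$\int y\,d(ty)=\frac12\int y^2\,dt,\qquad\int y\,dx=\frac{n^2}2.$$
So $\beta(\bar X_1,\bar X_2)=-\pi n^2/2-\pi I$. Since $\hat g$ is real, $\hat g(\bar X_1,\bar X_2)=-\lambda$. Therefore
$$g(\bar X_1,\bar X_2)=-\pi np+\pi I\ne\overline{g(X_1,X_2)},$$
and $g$ is not real.

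For the second statement, take the real vector $X=X_1+\bar X_1-X_2-\bar X_2$. By (21), $g(X_1,\bar X_1)=\kappa'\pi np$ and $g(X_2,\bar X_2)=\kappa\pi np$. Only opposite weights pair nontrivially, so
$$g(X,X)=2\pi\big[(\kappa+\kappa'+2)np-I\big].$$

By [MNS], the connection at infinity is the Chern connection of the metric $h$ obtained by restricting the spectral polynomial to the antidiagonal. Thus $x=th'/h$. For the axially symmetric monopole of mass $\frac12$, suitably centred, $h=1+t+\dots+t^n$ [MNS, BCS]. When $n=3$,
$$\frac xt=\frac1{1+t}+\frac{2t}{1+t^2},\qquad y=\frac1{1+t}+\frac2{1+t^2}.$$
Equation (22) gives $\kappa=\kappa'=3$. Elementary integration gives
$$\int_0^\infty\frac{x^2}{t^2}\,dt=\int_0^\infty y^2\,dt=1+2\pi,\qquad\int_0^\infty\frac{xy}t\,dt=3+\pi.$$
Hence $I=5\pi$, and $g(X,X)=2\pi(12-5\pi)<0$. ∎
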